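\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\Rr}{{\mathbb R}}
\newcommand{\avec}{{\bf a}}
\newcommand{\bvec}{{\bf b}}
\newcommand{\evec}{{\bf e}}
\newcommand{\nvec}{{\bf n}}
\newcommand{\nvectilde}{{\bf \tilde n}}
\newcommand{\svec}{{\bf s}}
\newcommand{\uvec}{{\bf u}}
\newcommand{\vvec}{{\bf v}}
\newcommand{\xvec}{{\bf x}}
\newcommand{\Fvec}{{\bf F}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}
\title{A short proof of the energy lower bound for tangent unit-vector
fields on convex polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
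We give a short proof of the Majumdar--Robbins--Zyskin lower bound for
the Dirichlet energy of continuous tangent unit-vector fields on a
convex polyhedron. Earlier proofs rest on a density theorem for smooth
tangent fields. Ours needs only ordinary mollification, with no
attention to the boundary condition. We also give a separate short
proof of the density theorem, and correct the claim that the bound is
always strictly positive.

\medskip
\noindent{\bf Mathematics Subject Classifications (2020).}
58E20, 46E35, 76A15.

\medskip
\noindent{\bf Key Words.}
Dirichlet energy, convex polyhedra, tangent boundary conditions,
degree, trapped area, nematic liquid crystals.

\section{Introduction}\label{sec:intro}

Let $\bar P\subset\Rr^3$ be a compact convex polyhedron with nonempty
interior, and let $P$ be $\bar P$ with its vertices deleted. A vector
field on $P$ is {\em tangent} if, at each point of each face, it is
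parallel to that face. Robbins and Zyskin \cite{rz} classified the
continuous tangent fields $\nvec:P\to S^2$ up to homotopy through such
fields. Majumdar, Robbins and Zyskin \cite{mrz} then bounded the energy
\begin{equation}\label{eq:energy}
E[\nvec]=\int_P|\nabla\nvec|^2\,dV
\end{equation}
from below in each homotopy class. This note gives a short proof of
their bound. The fields in question model nematic liquid crystals in
the cells of bistable displays, and \eqref{eq:energy} is the
one-constant Frank energy; see the survey \cite{survey}.

For smooth fields the bound comes from an integration by parts due to
Brezis, Coron and Lieb \cite{bcl}. Most of \cite{mrz} is spent on the
passage to continuous fields of finite energy. Mollification destroys
the boundary condition, so that paper proves a density theorem for
smooth tangent fields. It does so by reflecting across the faces,
rebuilding the field near edges and vertices with two extension lemmas,
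and gluing the pieces. The closest later work, \cite{mrz2}, sharpens
the bound by cutting off the area form to regions of the sphere. Its
proof begins by invoking the same density theorem, and we know of no
earlier proof that avoids it.

Our observation is that the cut-off of \cite{mrz2} makes the density
theorem unnecessary. The boundary values of $\nvec$ lie in a fixed
closed null set $T\subset S^2$. A two-form which vanishes near $T$ pulls
back to zero on the faces under every smooth map uniformly close to
$\nvec$, {\em whether or not that map is tangent}. We may therefore
mollify freely, integrate by parts, and remove the cut-off last. (Forms
supported away from the boundary values are a classical device in degree
theory \cite{nir}.)

Write $\vvec^a$ for the vertices, $F^c$ for the faces and $\Fvec^c$ for
their outward unit normals, and put $\partial P=P\cap\partial\bar P$.
Let $\omega$ be the area form on $S^2$, of total area $4\pi$. Let $T$ be
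the union of the great circles $\{\svec\cdot\Fvec^c=0\}$, so that a
tangent unit-vector field maps $\partial P$ into $T$. The finitely many
components of $S^2\setminus T$ are called {\em sectors}.

\smallskip
\noindent{\em Truncation.}
For each $a$, fix a plane separating $\vvec^a$ from the other vertices.
Let $S^a$ be its intersection with $P$, shrunk towards $\vvec^a$ by a
factor $r$. For small $r>0$ the polygons $S^a$ are disjoint, and cutting
off the corners along them leaves a compact convex polyhedron
$Q\subset P$. Its boundary consists of the $S^a$ and of
$Q\cap\partial P$, and $\partial S^a\subset Q\cap\partial P$. We orient
$S^a$ as part of $\partial Q$.

\smallskip
\noindent{\em Wrapping numbers.}
We use two standard properties of the Brouwer degree of a continuous map
$\uvec:S^a\to S^2$ at a point $\svec\notin\uvec(\partial S^a)$; see, eg,
\cite{nir}. First, $\deg(\uvec,S^a,\svec)$ is locally constant in
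$\svec$, and is unchanged by homotopies during which the image of
$\partial S^a$ avoids $\svec$. Second, for smooth $\uvec$ and smooth
$\chi:S^2\to\Rr$ there is the change-of-variables formula
\begin{equation}\label{eq:degree}
\int_{S^a}\uvec^*(\chi\omega)
=\int_{S^2}\deg(\uvec,S^a,\cdot)\,\chi\,\omega .
\end{equation}
The wrapping numbers of a continuous tangent field $\nvec:P\to S^2$ are
\[
w^a(\svec)=\deg(\nvec,S^a,\svec),\qquad \svec\in S^2\setminus T .
\]
By the first property they are constant on sectors, independent of $r$,
and determined by the homotopy class of $\nvec$. Since $\nvec$ extends
over $Q$, it has degree zero on $\partial Q$, and so
$\sum_a w^a(\svec)=0$.

\smallskip
The lower bound is proved in Section~\ref{sec:bound}, which uses nothing
from the later sections. Section~\ref{sec:density} gives an independent
short proof of the density theorem, so that both theorems of \cite{mrz}
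are recovered. Section~\ref{sec:discussion} discusses when the bound is
strictly positive.

\section{Lower bound for the energy}\label{sec:bound}

\begin{defn}
For a homotopy class $h$, the {\em minimal energy} $M(h)$ is the infimum
of $E[\nvec]$ over the continuous tangent unit-vector fields
$\nvec\in W^{1,2}(P)$ of class $h$.
\end{defn}

\begin{defn}
The {\em trapped area} of $h$ at $\vvec^a$ is
\begin{equation}\label{eq:trapped}
\Omega^a=\frac1{4\pi}\int_{S^2}w^a\,\omega .
\end{equation}
\end{defn}

By \eqref{eq:degree} with $\chi=1$, this equals
$\frac1{4\pi}\int_{S^a}\nvec^*\omega$ for every smooth $\nvec$ of class
$h$, so it is the invariant used in \cite{mrz}. Note that
$\sum_a\Omega^a=0$.

We recall the usual mollification on a compact convex set $K$ with
nonempty interior. Put
\[
\|f\|_K=\sup_K|f|+\|\nabla f\|_{L^2(K)},
\]
take the origin inside $K$, and let $f\in C^0(K)\cap W^{1,2}(K)$. For
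$0<\lambda<1$ the function $f(\lambda\xvec)$ is defined on a
neighbourhood of $K$ and can be mollified. Letting $\lambda\to1$, with
small enough mollification radii, gives smooth $f_k$ such that
\begin{equation}\label{eq:mollify}
\|f_k-f\|_K\to0 .
\end{equation}
If $f$ is a unit-vector field, then by the chain rule
\eqref{eq:mollify} implies that $\|f_k/|f_k|-f\|_K\to0$ as well.

\begin{thm}\label{thm:bound}
For every homotopy class $h$,
\begin{equation}\label{eq:bound}
M(h)\ \ge\ B(h):=
\max_{\{\xi^a\,:\,|\xi^a-\xi^{a'}|\le|\vvec^a-\vvec^{a'}|\}}
8\pi\sum_a\Omega^a\xi^a .
\end{equation}
Moreover, $M(h)>0$ for every $h$, while $B(h)>0$ if and only if some
$\Omega^a$ is nonzero.
\end{thm}

\begin{rem}
The maximum exists because $\sum_a\Omega^a=0$ and the constraint set is
compact modulo constants. Reversing the orientation of the $S^a$ does
not change it. In \cite{mrz} it is asserted that $B(h)>0$ without any
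condition. This is true if $P$ has a vertex with exactly three edges,
but false for the regular octahedron; see Section~\ref{sec:discussion}.
\end{rem}

\begin{proof}
Let $\nvec$ be of class $h$ with finite energy, and let the $\xi^a$
satisfy the constraints. Multiplying them by a factor which increases to
$1$, we may assume that the constraints with $a\ne a'$ are strict.
Choose $r$ so small that $|\xi^a-\xi^{a'}|\le\dist(S^a,S^{a'})$ for all
$a,a'$. Then
\[
\xi(\xvec)=\max_a\big(\xi^a-\dist(\xvec,S^a)\big)
\]
is $1$-Lipschitz and equals $\xi^a$ on $S^a$.

Fix a smooth $\chi:S^2\to[0,1]$ which vanishes near $T$. By
\eqref{eq:mollify}, there are smooth maps $\uvec:Q\to S^2$, not
necessarily tangent, with $\|\uvec-\nvec\|_Q$ as small as we please.
Take one with
\[
\sup_Q|\uvec-\nvec|<\min\big(1,\dist(\supp\chi,T)\big).
\]
Since $\nvec(\partial P)\subset T$, the homotopy from $\nvec$ to $\uvec$
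along shortest geodesics keeps the image of $Q\cap\partial P$ outside
$\supp\chi$. Hence the form $\uvec^*(\chi\omega)$ vanishes on
$Q\cap\partial P$, and $\deg(\uvec,S^a,\cdot)=w^a$ on $\supp\chi$. This
form is also closed, because $\chi\omega$ is a form of top degree on
$S^2$. So \eqref{eq:degree} and Stokes' theorem give
\begin{equation}\label{eq:stokes}
\begin{split}
\sum_a\xi^a\int_{S^2}w^a\chi\,\omega
&=\int_{\partial Q}\xi\,\uvec^*(\chi\omega)
=\int_Q d\xi\wedge\uvec^*(\chi\omega)\\
&\le\frac12\int_Q\chi(\uvec)\,|\nabla\uvec|^2\,dV .
\end{split}
\end{equation}
The last step is the pointwise inequality of \cite{bcl}. At almost every
point we can choose positively oriented orthonormal axes with
$d\xi=|d\xi|\,dx_3$, and then the density of $d\xi\wedge\uvec^*\omega$
is
\[
|d\xi|\;\uvec\cdot(\partial_1\uvec\times\partial_2\uvec)
\le|\partial_1\uvec|\,|\partial_2\uvec|\le\tfrac12|\nabla\uvec|^2 .
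\]
Letting $\|\uvec-\nvec\|_Q\to0$ in \eqref{eq:stokes}, we obtain
\begin{equation}\label{eq:weighted}
2\sum_a\xi^a\int_{S^2}w^a\chi\,\omega
\le\int_P\chi(\nvec)\,|\nabla\nvec|^2\,dV\le E[\nvec].
\end{equation}
Now let $\chi\to1$ pointwise off the null set $T$. As the $w^a$ are
bounded, the left-hand side tends to $8\pi\sum_a\Omega^a\xi^a$. This
proves \eqref{eq:bound}.

It remains to check the statements about positivity. If all $\Omega^a$
vanish then $B(h)=0$. If $\Omega^a\ne0$, a small $\xi^a$ of the same
sign, with all other $\xi^{a'}$ zero, shows that $B(h)>0$. Finally,
$\nvec\cdot\Fvec^c$ vanishes on $F^c$, so Poincar\'e's inequality gives
$\int_P\sum_c(\nvec\cdot\Fvec^c)^2\,dV\le C\,E[\nvec]$, with $C$
depending only on $P$. The normals span $\Rr^3$ and $|\nvec|=1$, so the
integrand is at least a positive constant depending only on $P$. Hence
$M(h)>0$.
\end{proof}

\begin{rem}
The sharper bound of \cite{mrz2} follows at no extra cost. In the first
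inequality of \eqref{eq:weighted}, let $\chi$ increase to the indicator
function of a single sector $\sigma$, maximise over the $\xi^a$, and sum
over $\sigma$. If $A^\sigma$ is the area of $\sigma$ and $w^{a\sigma}$
is the value of $w^a$ on it, the result is
\[
M(h)\ge2\sum_\sigma A^\sigma
\max_{\{\xi^a\,:\,|\xi^a-\xi^{a'}|\le|\vvec^a-\vvec^{a'}|\}}
\sum_a w^{a\sigma}\xi^a .
\]
\end{rem}

\section{Approximation by smooth tangent fields}\label{sec:density}

The density theorem is no longer needed for the bound, but it too has a
short proof. Near any point of $P$, a suitable basis splits the boundary
condition into separate conditions on scalar functions, and these can be
preserved by truncation. The tools are standard. The truncation is the
one used to show that a continuous Sobolev function with zero boundary
values lies in $W^{1,2}_0$ \cite{brezis}, and the gluing is that of
Meyers and Serrin \cite{ms}. Related density results, for vector fields
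without the unit-length constraint, occur in the theory of Maxwell's
equations; see, eg, \cite{cd}. In this section $\|\cdot\|$ means
$\|\cdot\|_P$.

\begin{lem}\label{lem:scalar}
{\bf Scalar approximation.}
Let $f\in C^0(\bar P)\cap W^{1,2}(P)$ be real-valued, and let
$\epsilon>0$. There is a $g\in C^\infty(\bar P)$ which vanishes wherever
$f$ does and satisfies $\|g-f\|<\epsilon$.
\end{lem}

\begin{proof}
For $t>0$ put $f^t=\sgn(f)\max(|f|-t,0)$. Then $|f-f^t|\le t$. Almost
everywhere, $\nabla(f-f^t)$ equals $\nabla f$ on $\{0<|f|\le t\}$ and
zero elsewhere. By dominated convergence we can fix $t$ with
$\|f-f^t\|<\epsilon/2$. Since $f$ is uniformly continuous, $f^t$
vanishes at all points of $\bar P$ within some fixed distance of
$\{f=0\}$. The value at $\xvec$ of the $k$th approximation
\eqref{eq:mollify} to $f^t$ is an average of $f^t$ over points whose
distance from $\xvec$ tends to zero with $1/k$, uniformly in $\xvec$.
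For large $k$ this approximation therefore vanishes on $\{f=0\}$, and
serves as $g$.
\end{proof}

\begin{thm}\label{thm:density}
Let $\nvectilde\in W^{1,2}(P)$ be a continuous tangent unit-vector
field, and let $\epsilon>0$. There is a smooth tangent unit-vector field
$\nvec$ on $P$, homotopic to $\nvectilde$, with
\[
\sup_P|\nvec-\nvectilde|+\|\nabla(\nvec-\nvectilde)\|_{L^2(P)}<\epsilon .
\]
\end{thm}

\begin{rem}
The approximation is uniform on all of $P$, which is not the case in
\cite{mrz}. If $\nvectilde$ is only continuous, the same proof works
with the gradient terms omitted. Thus every homotopy class contains
smooth fields.
\end{rem}

\begin{proof}
{\em Step 1: Localisation.}
Each point of $P$ is the centre of an open ball which contains no vertex
and meets only the faces through that point. There are at most two such
faces, and their normals are linearly independent. On the union of these
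balls take a smooth, locally finite partition of unity
$(\phi_j)_{j\ge1}$, with each $\phi_j$ compactly supported in one of the
balls, say $U_j$. Extended by zero to the vertices, $\phi_j\nvectilde$
belongs to $C^0(\bar P)\cap W^{1,2}(P)$.

{\em Step 2: Components.}
Fix $0<\eta<1$ and an index $j$. Complete the normals of the faces
meeting $U_j$ to a basis $\avec_1,\avec_2,\avec_3$ of $\Rr^3$, and let
$\bvec_1,\bvec_2,\bvec_3$ be the dual basis. Then
$\phi_j\nvectilde=\sum_i f_i\bvec_i$, where
$f_i=\phi_j\nvectilde\cdot\avec_i$. Lemma~\ref{lem:scalar} gives smooth
$g_i$, vanishing wherever $f_i$ does, such that
$\uvec_j=\sum_i g_i\bvec_i$ satisfies
\[
\|\uvec_j-\phi_j\nvectilde\|\le2^{-j}\eta .
\]
The field $\uvec_j$ vanishes outside $\supp\phi_j$, and in particular on
the faces which miss $U_j$. On a face which meets $U_j$, with normal
$\avec_i$, we have $f_i=0$ and hence $\uvec_j\cdot\avec_i=g_i=0$. So
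$\uvec_j$ is tangent.

{\em Step 3: Summation.}
The sum $\uvec=\sum_j\uvec_j$ is locally finite on $P$, so it is smooth
and tangent, and $\|\uvec-\nvectilde\|\le\eta$. Put
$\nvec=\uvec/|\uvec|$. By the chain rule, $\|\nvec-\nvectilde\|\to0$ as
$\eta\to0$. For $0\le t\le1$ the fields $(1-t)\nvectilde+t\uvec$ are
tangent and nowhere zero, and normalising them gives a homotopy from
$\nvectilde$ to $\nvec$.
\end{proof}

\section{Discussion}\label{sec:discussion}

The proof of \eqref{eq:bound} uses the boundary condition only through
the inclusion $\nvec(\partial P)\subset T$. It applies unchanged when
$T$ is any finite union of circles in $S^2$. It says nothing about
whether the bound is sharp.

We end by showing that the condition for $B(h)>0$ in
Theorem~\ref{thm:bound} cannot be dropped. For this purpose alone we
quote two results from \cite[Sections 3 and 4]{rz}. Fix a generic
$\svec\notin T$. The invariants of \cite{rz} are the {\em edge
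orientations} (the values of $\nvec$ on the edges), the wrapping numbers
$w^a(\svec)$, and the integer {\em kink numbers} $k^{ac}$, which count
the extra full turns made by $\nvec$ on $F^c$ around the corner
$\vvec^a$.
\begin{itemize}
\item[(i)] Given any edge orientations, integers $w^a(\svec)$ and
$k^{ac}$ are realised by a continuous tangent field provided that
$\sum_a w^a(\svec)=0$ and that, on each face, $\sum_a k^{ac}$ equals a
certain integer determined by the edge orientations.
\item[(ii)] If $\evec_1,\dots,\evec_m$ are the edge orientations at
$\vvec^a$, in cyclic order, then
\[
\Omega^a=w^a(\svec)+N^a
-\frac12\sum_{F^c\ni\vvec^a}\sgn(\Fvec^c\cdot\svec)\,k^{ac}
+\frac1{4\pi}\sum_{j=2}^{m-1}A(\evec_1,\evec_j,\evec_{j+1}).
\]
Here $A\in(-2\pi,2\pi)$ is the oriented area of a spherical triangle,
and $N^a$ is an integer determined by $\svec$ and the edge orientations.
\end{itemize}

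At a vertex with exactly three edges, the $\evec_j$ are linearly
independent, so $0<|A|<2\pi$ and $2\Omega^a$ is not an integer. If $P$
has such a vertex, as tetrahedra and prisms do, then $B(h)>0$ for every
$h$.

Now let $\bar P$ be the octahedron $|x|+|y|+|z|\le1$. Its edges form
three squares, one in each coordinate plane. Orient each square
cyclically. At a vertex $\vvec^a$, opposite edges belong to the same
square. Hence $\evec_3=R\evec_1$ and $\evec_4=R\evec_2$, where $R$ is
the reflection in the plane $\xvec\cdot\vvec^a=0$. Consequently
\[
A(\evec_1,\evec_3,\evec_4)=A(R\evec_3,R\evec_1,R\evec_2)
=-A(\evec_1,\evec_2,\evec_3),
\]
and by (ii) every $\Omega^a$ is a multiple of $\frac12$.

Start from any class with these edge orientations. Let $\vvec^a$ and
$\vvec^{a'}$ be adjacent vertices of a face $F^c$, and replace $k^{ac}$,
$k^{a'c}$ by $k^{ac}\pm1$, $k^{a'c}\mp1$. By (i) the new invariants are
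again realised. By (ii) the change moves half a unit of trapped area
between the two vertices, in whichever direction we choose. Since
$\sum_a\Omega^a=0$ and the edge graph is connected, finitely many such
changes lead to a class $h$ with all $\Omega^a=0$. This class contains
fields of finite energy: take a smooth representative and, outside $Q$,
make it constant along the rays from each $\vvec^a$ to $S^a$, so that
its gradient near $\vvec^a$ is $O(|\xvec-\vvec^a|^{-1})$. For this class
$B(h)=0<M(h)<\infty$.

\end{document}
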